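\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumitem}
\spnewtheorem{algorithm}[theorem]{Algorithm}{\bfseries}{}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cC}{\mathsf{C}}

\title{An Exactly Quadratic Gap Between Adaptive and Non-Adaptive Property Testers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We construct a hereditary graph property whose adaptive query complexity in the dense-graph model is $q=\Theta(\epsilon^{-1})$ and whose non-adaptive query complexity is $Q=\Theta(\epsilon^{-2})$. The canonical transformation of Goldreich and Trevisan is therefore optimal up to a constant factor. More generally, for every real $\gamma\in[1,2]$ we give a property with $Q=\Theta(q^\gamma)$. These properties do not depend on $\epsilon$, involve no promise, and have optimal testers with one-sided error. If the property may depend on $\epsilon$, every such exponent is attained with $q=\Theta(\epsilon^{-1})$.
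\end{abstract}

\section{Introduction}

This paper determines how much a tester in the dense-graph model can gain from adaptivity. The input is a graph $G=([N],E)$, and a query asks whether two vertices are adjacent. The graph is \emph{$\epsilon$-far} from a property $\Pi$ if it differs from each $N$-vertex member of $\Pi$ on at least $\epsilon N^2$ pairs. An \emph{$\epsilon$-tester} accepts members of $\Pi$ and rejects $\epsilon$-far graphs, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a member of $\Pi$.

\subsection{Adaptive Versus Non-Adaptive Testers}

A tester is \emph{non-adaptive} if it fixes all its queries before seeing any answer. Let $q=q(\epsilon)$ be the least number of queries with which $\Pi$ can be $\epsilon$-tested for all $N$, and let $Q=Q(\epsilon)$ be the same quantity for non-adaptive testers. Any tester can be simulated on the subgraph induced by $2q$ random vertices \cite{AFKS,GT}. This \emph{canonical transformation} gives $q\le Q\le 2q^2$.

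Several results approach the upper bound. Gonen and Ron \cite{GoR} obtained the exponent $4/3$ for a \emph{proximity-dependent} property, one that varies with $\epsilon$. Goldreich and Ron \cite{GR} gave a fixed property with $q=\widetilde O(\epsilon^{-1})$ and $Q=\Omega(\epsilon^{-3/2})$, and reached the exponents $2-2/t$ for promise problems. Hurwitz \cite{H} replaced the promise by proximity-dependence. For each integer $t\ge8$, he obtained $Q=\widetilde\Theta(q^{2-2/t})$ with $q=\widetilde\Theta(\epsilon^{-1})$ and two-sided error. He asked for a single property that works for all $\epsilon$, and for one-sided error. Following \cite{GR}, he also asked whether other exponents occur, in particular between $1$ and $4/3$.

Goldreich and Wigderson \cite{GW} later obtained every exponent in $[1,2]$ for fixed properties, with one-sided error. Their query complexities are functions of $N$, and their bounds match up to factors of $\mathrm{poly}(\log N)$. We know of no earlier example with unbounded $q$ and $Q=\Omega(q^2)$, in either regime. We give one, and obtain every exponent up to constant factors, with complexities that depend on $\epsilon$ alone.

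\begin{theorem}[Main Theorem]\label{thm:main}
For every real $\gamma\in[1,2]$ there is a hereditary graph property $\Pi_\gamma$ with
\[
q(\epsilon)=\Theta(\epsilon^{-2/\gamma})\qquad\text{and}\qquad Q(\epsilon)=\Theta(\epsilon^{-2})=\Theta(q^\gamma).
\]
In particular, $\Pi_2$ has $q=\Theta(\epsilon^{-1})$ and $Q=\Theta(q^2)$. The upper bounds hold with one-sided error, and the lower bounds hold against two-sided error.
\end{theorem}

For $\gamma<2$, the adaptive complexity here is larger than in \cite{H}. In the setting of that paper we can also keep it at $\Theta(\epsilon^{-1})$, by a separate and much shorter argument.

\begin{theorem}\label{thm:dependent}
For every real $\gamma\in[1,2]$ and every sufficiently small $\epsilon$, there is a graph property, depending on $\epsilon$, for which $\epsilon$-testing has $q=\Theta(\epsilon^{-1})$ and $Q=\Theta(\epsilon^{-\gamma})$.
\end{theorem}

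\subsection{Pointer Graphs and Named Bi-Cliques}

The hard inputs for $\Pi_2$ contain about $n=\epsilon^{-1}$ complete bipartite graphs, called \emph{items}, whose sides have $\Theta(\epsilon N)$ vertices. Each item has a \emph{name}, written in its adjacencies to a blow-up of a long cycle. Names are grouped into blocks, and the items present in a block must be consistent with a codeword. For small $c$, a non-adaptive tester with $cn^2$ queries meets a small fraction of every block and learns nothing. An adaptive tester picks one block, discards each sampled vertex outside it after $O(1)$ queries, and examines the few that remain.

The difficulty is to keep the cost at $O(\epsilon^{-1})$ on every input, however uneven its parts. We use two devices. First, the tester starts a search of expected length $t$ only after an event of probability about $1/t$, so it need not try all scales in turn. Second, an item can be exempted from the code by joining it to any one of many parts of the cycle. This makes violations confined to a few blocks cheap to repair.

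\begin{theorem}[Testers]\label{thm:upper}
The property $\Pi_\gamma$ has one-sided $\epsilon$-testers with $O(\epsilon^{-2/\gamma})$ adaptive queries and with $O(\epsilon^{-2})$ non-adaptive queries.
\end{theorem}

\begin{theorem}[Lower Bounds]\label{thm:lower}
For every sufficiently small $\epsilon$ and all sufficiently large $N$, $\epsilon$-testing $\Pi_\gamma$ requires $\Omega(\epsilon^{-2/\gamma})$ adaptive queries and $\Omega(\epsilon^{-2})$ non-adaptive queries.
\end{theorem}

Together these prove Theorem \ref{thm:main}. Several ingredients come from earlier work. Collections of small bi-cliques and walks along blown-up cycles are used in \cite{GR,H}. Encoding a string problem in a graph whose vertices can be identified from its structure follows \cite{GKNR,GW}, and lower bounds from dual distance follow \cite{BHR}. We also use mistake-bounded learning \cite{L} and the greedy choice of centers from facility location \cite{STA}.

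\subsection{Organization of the Paper}

Section \ref{sec:basics} defines $\Pi_\gamma$. Section \ref{sec:colored} tests it when a coloring of the vertices is supplied, and section \ref{sec:remove} removes the need for the coloring. Section \ref{sec:lower} gives the lower bounds. The longer proofs, and the proof of Theorem \ref{thm:dependent}, are in the appendices.

\section{Notation and Basics}\label{sec:basics}

We write $u\sim v$ for adjacency, $\Gamma(u)$ for the neighborhood of $u$, and $\Gamma[u]=\Gamma(u)\cup\{u\}$. The \emph{mass} $\mu$ of a vertex set is its size divided by $N$. The mass of a set of pairs is its size divided by $N^2$. The \emph{cost} of a modification is the mass of the pairs it changes. To \emph{draw} a vertex is to choose it uniformly and independently. Fix $\gamma$ and put $\kappa=2/\gamma\in[1,2]$.

We use $35$ colors: the \emph{cycle colors} $1,\dots,32$, taken modulo $32$, and $\cS,\cR,\cC$. Vertices colored $\cR$ are \emph{rows}, and vertices colored $\cC$ are \emph{columns}. There are two \emph{types} of colors. The odd cycle colors and $\cC$ are \emph{clique colors}, and the rest are \emph{independent colors}. The following \emph{arrows} join colors of opposite types:
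\begin{gather*}
j\to j+1\ \ (1\le j\le32),\qquad \cS\to1,\qquad \cR\to\cC,\qquad \cC\to\cR,\\
\cR\to1,3,\dots,29,\qquad \cC\to2,4,\dots,30.
\end{gather*}
Let $V_i$ be the set of vertices of color $i$. Two vertices of $V_i$ are \emph{twins} if they have the same neighbors outside $V_i$. A \emph{cluster} is an equivalence class of twins.

\begin{definition}[Pointer Graph]
A colored graph is a \emph{pointer graph} if:
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Two vertices with clique colors are adjacent exactly when their colors are equal, and two with independent colors exactly when their colors differ. Vertices of opposite types are adjacent only if an arrow joins their colors.
\item If $i\to j$, then the neighbors in $V_j$ of any vertex of $V_i$ are twins.
\item All vertices of $V_\cS$ are twins.
\end{enumerate}
A \emph{defect} is a set of at most four vertices that does not induce a pointer graph.
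\end{definition}

Deleting all edges between two clusters of opposite types preserves (P1)--(P3), because twins remain twins.

In a pointer graph, let $L_0=V_\cS$, and let $L_{i+1}$ consist of the vertices of color $i+1$ with a neighbor in $L_i$. Each non-empty \emph{layer} $L_i$ is a cluster, and consecutive layers are completely joined. Suppose that $L_{\ell+1}=L_1\ne\emptyset$ for some $\ell\ge1$, and take the least such $\ell$. Then $L_1,\dots,L_\ell$ are distinct, and we call them the \emph{ring}. The graph has \emph{level $k$} if $\ell=32k^7$ for an even $k\ge k_0$, where $k_0=k_0(\gamma)$ is a large constant. We write $L(j,t)=L_{32(t-1)+j}$ for the $t$-th layer of color $j$.

At level $k$ we use the following terms.
\begin{itemize}
\item A row has \emph{name} $x\in[k]^{14}$ if it is adjacent to $L(2i-1,x_i)$ for all $i\le14$. For a column we use $L(2i,x_i)$. A \emph{block} is a set of $k$ names sharing their first $13$ digits. We identify it with $[k]$ through the last digit.
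\item A row is \emph{marked} if it is adjacent to $L(29,t)$ for some $t\le k^6$. For a column we use $L(30,t)$.
\item An \emph{item} is a row cluster together with an adjacent column cluster. By (P2), items are disjoint. An item has name $x$ if both sides do, and it is \emph{clean} if neither side is marked.
\item Let $M$ be the largest even integer at most $k^{14(\kappa-1)}$. Fix $M$ elements of $[k]^{14}$, called \emph{tags}, and identify them with $[M]$. A row has tag $y$ if it is adjacent to $L(2i-1,k+y_i)$ for all $i\le14$. An item has the tag of its rows, if any.
\end{itemize}
When $\gamma=2$ we have $M=0$, and everything concerning tags is omitted.

For each large even $m$, the Gilbert--Varshamov bound gives a binary linear code of length $m/2$, dimension at most $m/4$, and dual distance greater than $m/20$. Fix one. Any set of at most $m/20$ coordinates of a random codeword is then uniformly distributed. For a word $z\in\{0,1\}^{m/2}$, let $J(z)=\{2i-z_i: i\in[m/2]\}$. A subset of $[m]$ is \emph{legal} if it is contained in $J(z)$ for some codeword $z$.

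\begin{definition}[The Property]
A pointer graph is \emph{good} if it has no level, or if it has level $k$ and satisfies the following.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Every neighbor of color $29$ of a row lies in some $L(29,t)$ with $t\le k^6$. The same holds for columns and color $30$.
\item No two items have the same name.
\item In each block, the names of the clean items form a legal set.
\item The tags of the items form a legal set.
\end{enumerate}
A graph is in $\Pi_\gamma$ if some coloring makes it a good pointer graph.
\end{definition}

If an induced subgraph of a pointer graph has a ring, then the whole graph has a ring of the same length, whose layers contain those of the subgraph. Names, tags and marks agree in the two graphs, and distinct items of the subgraph lie in distinct items. Hence goodness passes to induced subgraphs, and $\Pi_\gamma$ is hereditary.

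A \emph{frame} is a path $r_0,\dots,r_{65}$ in which $r_0$ has color $\cS$, each other $r_i$ has color $i$, and $r_j\not\sim r_{j+33}$ for $1\le j\le32$. At any level, representatives of $L_0,\dots,L_{65}$ form a frame.

\begin{lemma}\label{lem:frame}
In a pointer graph, the color of a vertex $v$ outside a frame is a fixed function of the adjacencies of $v$ to the frame.
\end{lemma}
\begin{proof}
Let $D$ be the set of cycle colors $j$ with $v\sim r_j$ and $v\sim r_{j+32}$. Suppose some $j\in D$ has type opposite to that of $v$. If the color of $v$ has an arrow to $j$, then $r_j$ and $r_{j+32}$ are twins. Otherwise $v$ has color $j+1$ and is a twin of both $r_{j+1}$ and $r_{j+33}$. Both cases contradict $r_j\not\sim r_{j+33}$.

So $D$ is determined by (P1). It is $\{i\}$ for an odd color $i$, empty for $\cC$, all even colors except $i$ for an even color $i$, and all even colors for $\cR$ and $\cS$. Adjacency to $r_0$ separates $\cR$ from $\cS$.\qed
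\end{proof}

\section{Adaptively Testing $\Pi_\gamma$ Given a Coloring}\label{sec:colored}

In this section the algorithm may also query a coloring $\chi$ of $G$. Distances refer to changing edges while keeping $\chi$. We begin with the local conditions.

\begin{lemma}\label{lem:defect}
There is a procedure with $O(\eta^{-1})$ expected draws and queries that finds a defect with probability at least $0.99$ whenever $(G,\chi)$ is $\eta$-far from being a pointer graph.
\end{lemma}
The proof is in appendix \ref{app:defect}.

The algorithm below finds \emph{references} $r_0,\dots,r_{\ell+1}$ that play the role of the layers, and we put $r(j,t)=r_{32(t-1)+j}$. A row or column \emph{carries} a name or tag if it is adjacent to the $14$ corresponding references. It carries a block if it is adjacent to the $13$ references common to the names of that block. An \emph{$x$-edge} is an edge between a row and a column that both carry the name $x$. It is \emph{clean} if its row is adjacent to no $r(29,t)$, and its column to no $r(30,t)$, with $t\le k^6$. A \emph{conflict} is any of the following.
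\begin{enumerate}[label=(X\arabic*),leftmargin=*]
\item A vertex adjacent to $r(j,t)$ and $r(j,t')$, where $j\le30$ and $t<t'\le k^6$, whose color is $j+1$ or has an arrow to $j$.
\item A \emph{stray} edge. This is an edge $vh$, with $v$ a row and $h$ of color $j=29$, or with $v$ a column and $h$ of color $j=30$, such that no $t\le k^6$ has both $v\sim r(j,t)$ and $h\sim r(j-1,t)$.
\item Two $x$-edges $uv,u'v'$, with $u,u'$ rows, such that $u\not\sim v'$, or $u'\not\sim v$, or a reference distinguishes $u$ from $u'$ or $v$ from $v'$.
\item One clean edge for each name of an illegal subset of a block.
\item For each tag of an illegal set, one row--column edge whose row carries it.
\end{enumerate}

To \emph{read} a vertex is to query it against all $r(j,t)$ with $t\le k$. To read it \emph{in full} is to do so for $t\le k^6$. Blocks will be declared \emph{heavy} or \emph{light}, together with their names. We decide whether a vertex carries a heavy name by $14$ queries. For a light name, we first check whether the vertex carries its block, and read the vertex if it does.

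The subroutine \textsc{Explore}$(x)$ works with a set $B$ of names, equal to $\{x\}$ if $x$ is heavy and to the block of $x$ otherwise. It draws vertices one at a time. For each $y\in B$ it lists the drawn rows carrying $y$ and the drawn columns carrying $y$. When both lists have reached length $i$, it queries the $i$-th row against the $i$-th column. It records all edges found, and stops and returns as soon as it finds an $x$-edge.

A \emph{clue} is a set of at most $66$ vertices on which no good coloring of $G$ coincides with $\chi$. Every defect is a clue.

\begin{algorithm}\label{alg:search}
\textsc{Search}$(G,\chi;\epsilon)$. Let $s=\lceil1/(\delta\epsilon)\rceil$ and $\eta=1/s$, where $\delta$ is a small constant. Halt without output after $C_0s$ draws or $C_0s^\kappa$ queries, where $C_0$ is a large constant.
\begin{enumerate}
\item Run the procedure of Lemma \ref{lem:defect}, and output any defect found.
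\item Draw until a vertex $r_0$ of color $\cS$ appears. For $i=1,2,\dots$, draw until a vertex $r_i\sim r_{i-1}$ of color $i$ appears. Stop at the first positive multiple $\ell$ of $32$ with $r_0\sim r_{\ell+1}$ and $r_\ell\sim r_1$. Halt unless $\ell=32k^7$ for an even $k\ge k_0$ with $k^{14}\le1/\epsilon$.
\item Draw $\lceil s/k\rceil$ vertices and read them. The blocks carried by the first $k^2$ of them are heavy, and all others are light.
\item Draw $\lceil s/k^6\rceil$ \emph{anchors} and read them in full. For each anchor $u$, draw $k^6$ \emph{partners} $v$. Check whether $uv$ is stray. If $u$ carries a name $x$ and $uv$ is an $x$-edge, run \textsc{Explore}$(x)$ and query the two row--column pairs between $uv$ and the returned edge.
\item Let $\tau=\lceil s/k^3\rceil$. For each heavy name $x$, draw $\tau$ vertices and list those that are rows carrying $x$ as $R_x$. Draw $\tau$ more and list those that are columns carrying $x$ as $C_x$. If $R_x$ is non-empty, query $k^3|C_x|$ independent random pairs from $R_x\times C_x$.
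\item For each name $x$ for which an edge was found, read both ends of one such edge in full. If it is not clean, take an end and a reference showing this, and query that reference against the corresponding end of every $x$-edge found. Check for (X4).
\item If $M>0$, draw $u_1,\dots,u_s,v_1,\dots,v_s$. Check each $u_i$ for each tag, and query $u_iv_{i+j}$ for $1\le j\le M$, with indices modulo $s$. Check for (X5).
\end{enumerate}
As soon as a conflict is seen, let $W$ consist of its vertices and the references, and query all pairs in $W$. Output a defect if $W$ contains one, and $r_0,\dots,r_{65}$ otherwise.
\end{algorithm}

Unless an anchor is itself a conflict, reading it leaves at most one candidate for its name and for $t$ in (X2). So the stray check takes $O(1)$ queries. Step 6 either finds (X3) or learns exactly which names have a clean edge among those found.

\begin{lemma}\label{lem:search}
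Algorithm \ref{alg:search} makes $O(\epsilon^{-\kappa})$ queries, all among $O(\epsilon^{-1})$ drawn vertices, and every output is a clue. If $G$ is $\epsilon$-far from $\Pi_\gamma$, then for every $\chi$ it produces an output with probability at least $2/3$.
\end{lemma}

Informally, if the algorithm is likely to fail, then step 1 supplies a nearby pointer graph, step 4 lets us enforce (C1) and (C2) cheaply, steps 4--6 do the same for (C3), and step 7 does so for (C4). The proof is in appendix \ref{app:search}.

\section{Removing the Coloring}\label{sec:remove}

The coloring of a pointer graph can be learned with a bounded number of mistakes. For each pair of colors $\{i,j\}$ we keep a \emph{predictor}, which answers $i$ or $j$ on every vertex $v$. A \emph{mistake} is a wrong answer on a vertex of $V_i\cup V_j$. If the types differ, let $i$ be the clique color.

The predictor starts by always answering $j$. Its first mistake gives a vertex $u\in V_i$. If both colors are independent, it now answers $i$ exactly when $v\not\sim u$. Otherwise it answers $i$ exactly when $v\in\Gamma[u]$. For equal types, (P1) rules out further mistakes. For opposite types, a second mistake gives $w\in V_j$ with $w\sim u$, and the predictor then answers $i$ exactly when $v\sim w$. A third mistake gives $u'\in V_i$ with $u'\not\sim w$, and it then answers $i$ exactly when $v\in\Gamma[u]\cap\Gamma[u']$. A fourth mistake would give $w'\in V_j$ adjacent to $u$ and $u'$. Then $u,u',w,w'$ would violate (P2), whichever way the arrow points.

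The predictors define a coloring $f$. A vertex receives the color chosen by all $34$ predictors involving that color, and receives $\cS$ if there is none. Each value of $f$ costs $O(1)$ queries.

\begin{proof}[Theorem \ref{thm:upper}]
The tester explores a tree whose nodes are states of the predictors, starting from the initial state. At each node it runs \textsc{Search}$(G,f;\epsilon)$ a large constant number of times. If no clue appears, it accepts. Otherwise it takes one clue, and creates a child for each way of treating a vertex of the clue as the next mistake of a predictor that is not in its final state. It rejects if every node yields a clue. The tree has depth at most $3\binom{35}{2}$ and bounded degree, so its size is bounded by a constant.

If $G$ is $\epsilon$-far from $\Pi_\gamma$, Lemma \ref{lem:search} and a union bound show that it is rejected with probability at least $2/3$. Suppose instead that $G$ has a good coloring $\chi$. Call a node \emph{honest} if all updates leading to it were true mistakes with respect to $\chi$. A clue at an honest node contains a vertex $v$ with $f(v)\ne\chi(v)$. Some predictor involving $\chi(v)$ errs on $v$, so the node has an honest child. The root is honest and the tree is finite, so the tester always accepts.

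The tester makes $O(\epsilon^{-\kappa})$ queries among $O(\epsilon^{-1})$ drawn vertices. Drawing these vertices in advance and querying all their pairs gives the non-adaptive tester.\qed
\end{proof}

\section{The Lower Bounds}\label{sec:lower}

Let $\theta$ be a small constant. Given a small $\epsilon$, let $k$ be the largest even integer with $n=k^{14}\le\theta/\epsilon$, and put $\ell=32k^7$. We construct random pointer graphs by assigning the vertices independently to parts.

Each of $L_0,\dots,L_{65}$ has probability $1/1000$, and each of $L_{66},\dots,L_\ell$ has probability $1/(10\ell)$. They are joined as the layers of a graph of level $k$. There is also an item $(X_0,Y_0)$ whose sides have probability $1/1000$ each. Its rows are joined to $L(j,k^6)$ for all odd $j\le29$, and its columns to $L(j,k^6)$ for all even $j\le30$. The rest is built in one of two ways.
\begin{description}
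\item[Construction A.] For each name $x$ there are a row part $X_x$ and a column part $Y_x$, both named $x$ and each of probability $1/(10n)$. Each block has a word $z\in\{0,1\}^{k/2}$, and $X_x$ is joined to $Y_x$ exactly when $x\in J(z)$.
\item[Construction B] (for $\gamma<2$). For each tag $y$ there are a row part $X_y$ with tag $y$ and probability $1/(10M)$, and a column part $Y_y$ of probability $1/(10n)$. There is one word $z\in\{0,1\}^{M/2}$, and $X_y$ is joined to $Y_y$ exactly when $y\in J(z)$.
\end{description}
The remaining probability, which exceeds $1/2$, goes to a part $Y_*$ of columns. There are no other edges between opposite types. In the \textsc{Yes} distribution the words are independent random codewords, so the graph is in $\Pi_\gamma$. In the \textsc{No} distribution they are independent uniform words.

\begin{lemma}\label{lem:far}
In both constructions, for small $\epsilon$ and large $N$, a \textsc{No} graph is $\epsilon$-far from $\Pi_\gamma$ with probability at least $0.99$.
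\end{lemma}
The proof is in appendix \ref{app:far}.

\begin{proof}[Theorem \ref{thm:lower}]
It suffices to show that the answers seen by a deterministic algorithm under the two distributions are within statistical distance $0.1$.

Take construction A and fix $Q\le2^{-40}n^2$ pairs. A name $x$ is \emph{touched} if one of the pairs lies in $X_x\times Y_x$. Let $d=\lfloor k/20\rfloor+1$. Distinct names are touched by vertex-disjoint pairs, so $d$ given names are all touched with probability at most
\[
(2Q)^d(10n)^{-2d}\le2^{-2k}.
\]
Thus, except with probability $n2^{-k}$, at most $k/20$ names are touched in each block. Given such an assignment of vertices, the answers depend on at most $k/20$ bits of each word. They are therefore identically distributed in the two cases, and so $Q=\Omega(\epsilon^{-2})$. For $\gamma=2$, the adaptive bound follows from $Q\le2q^2$.

For $\gamma<2$, take construction B. Reveal the part of every vertex outside $Y_*\cup Y_1\cup\dots\cup Y_M$. The only undetermined queries join a row in some $X_y$ to an unrevealed column $v$. Answer such a query by saying whether $v\in Y_y$. If it is, call the query a \emph{hit}, and reveal the bit of $z$ that governs $y$. Earlier answers never exclude $Y_*$ for an unrevealed column, so each query is a hit with conditional probability at most $1/(5n)$. With $Mn/100$ queries, more than $M/20$ hits occur with probability at most $0.04$. Until then, each newly revealed bit is uniform under both distributions. Hence $q=\Omega(Mn)=\Omega(\epsilon^{-\kappa})$.\qed
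\end{proof}

\section{Conclusions}

The bound $Q\le2q^2$ is tight up to its constant, even for a hereditary property with a one-sided $O(\epsilon^{-1})$-query tester. Every real exponent between $1$ and $2$ also occurs for a fixed property.

We have not shown that a \emph{fixed} property can have $q=\Theta(\epsilon^{-1})$ and $Q=\Theta(\epsilon^{-\gamma})$ for every $\gamma\in(1,2)$. Theorem \ref{thm:main} increases $q$ in that range, while Theorem \ref{thm:dependent} lets the property vary. Our properties are also built for the purpose, and the proofs do not address the complexity of the blow-up collections studied in \cite{GR,H}.

\appendix
\section{Formal Proofs for Section \ref{sec:colored}}

\subsection{Proof of Lemma \ref{lem:defect}}\label{app:defect}

We give a constant number of trials, each of constant expected length. We show that $G$ can be made a pointer graph at cost proportional to the sum of their success probabilities. Repeating every trial $O(\eta^{-1})$ times then proves the lemma.

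For (P1), check a random pair. For (P3), draw $u$ and $y$. If $u\in V_\cS$, draw until some $u'\in V_\cS$ appears, and check whether $y$ lies outside $V_\cS$ and distinguishes $u$ from $u'$. Let $\rho_1,\rho_3$ be the success probabilities. Making all of $V_\cS$ twins of the best $u'$ costs at most $\rho_3$. Enforcing (P1) afterwards costs at most $\rho_1+\rho_3$ and preserves (P3).

\paragraph{The trial for an arrow $i\to j$.}
For $u,u'\in V_j$, let $A(u)=\Gamma(u)\cap V_i$ and $a(u)=\mu(A(u))$. Let $D(u,u')$ be the set of vertices outside $V_j$ that distinguish $u$ from $u'$, and let $d(u,u')$ be its mass.

Draw $x$ and $u$, and stop unless $u\in V_j$ and $x\in A(u)$. Draw until a neighbor $u'\in V_j$ of $x$ appears. Then draw until some $y\in A(u)\cup D(u,u')$ appears. If $y\in D(u,u')$, then $\{x,u,u',y\}$ is a defect.

Given $x$, the first search starts with probability $\mu(\Gamma(x)\cap V_j)$, and its expected length is the reciprocal of this. Given $u$, the second starts with probability $a(u)$ and has expected length at most $1/a(u)$. So the trial has constant expected length.

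For $a(u)>0$, let $P_u$ be the distribution of $u'$ given $u$, and put
\[
f(u)=\Ex_{u'\sim P_u}\min\{1,d(u,u')/a(u)\}.
\]
Put $f(u)=1$ if $a(u)=0$. Since $d/(a+d)\ge\frac12\min\{1,d/a\}$, the success probability $\rho(G)$ is at least $\frac1{2N}\sum_u a(u)f(u)$.

\paragraph{The repair.}
Call $u$ and $z$ \emph{near} if $d(u,z)\le\max\{a(u),a(z)\}/5$. Go through the vertices with $f(u)<1/3$ in increasing order of $f$. Make a vertex a \emph{center} if it is near no earlier center. For each of these vertices $u$, let $\pi(u)$ be the first center near $u$.

Put $z=\pi(u)$, so that $f(z)\le f(u)$. Nearness gives $\mu(A(u)\cap A(z))\ge\frac45\max\{a(u),a(z)\}$. Thus $a(z)\le\frac54a(u)$, and $P_u$ and $P_z$ are within statistical distance $1/5$. By Markov's inequality and $\frac13+\frac13+\frac15<1$, some $u'$ satisfies both $d(u,u')\le3a(u)f(u)$ and $d(z,u')\le3a(z)f(z)$. Hence $d(u,z)\le7a(u)f(u)$.

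Call $x\in A(z)$ \emph{loyal} to a center $z$ if more than half of its neighbors $u'\in V_j$ have $d(z,u')\le a(z)/10$. No vertex is loyal to two centers, since they would be near. The vertices of $A(z)$ not loyal to $z$ have mass at most $20a(z)f(z)\le25a(u)f(u)$.

Give each $u$ with $f(u)<1/3$ the neighborhood of $\pi(u)$ outside $V_j$, omitting the vertices of $V_i$ that are not loyal to $\pi(u)$. Disconnect every other $u\in V_j$ from $V_i$. Now (P2) holds for $i\to j$, and the cost is at most $\frac{32}N\sum_ua(u)f(u)\le64\rho(G)$.

The repair preserves (P1), and twins remain twins. Extend $\pi$ by the identity to all other vertices. Each $v$ is now a twin of $\pi(v)$, and every edge $vw$ between different colors comes from an old edge $\pi(v)\pi(w)$. So (P3), and (P2) for any other arrow, are preserved if they held before.

\paragraph{Combining the repairs.}
Suppose $H$ satisfies (P2) for $i\to j$. On $H$ the trial never succeeds, and it queries each fixed pair $O(N^{-2})$ times in expectation. For queries at $x$ and $u$ this is the length calculation above. It also holds at $u'$, which is a twin of $u$ with the same distribution. Runs on $H$ and on another graph $G_1$ agree until a differing pair is queried, so $\rho(G_1)=O(\mathrm{dist}(G_1,H))$. Taking $H$ to be the repair of $G$ gives
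\[
\rho(G_1)=O(\mathrm{dist}(G_1,G)+\rho(G)).
\]
After enforcing (P3) and (P1), we may therefore repair the arrows one after another, losing a constant factor each time.\qed

\subsection{Proof of Lemma \ref{lem:search}}\label{app:search}

The bounds on draws and queries are enforced by the algorithm. Suppose it finds a conflict and $W$ contains no defect. Then $W$ induces a pointer graph with $r_i\in L_i$, and the stopping rule of step 2 shows that this graph has level $k$. The conflict shows that it is not good. A good coloring of $G$ that agreed with $\chi$ on $r_0,\dots,r_{65}$ would agree with it on $W$ by Lemma \ref{lem:frame}, contradicting heredity. So every output is a clue. Querying $W$ takes $O((k^7+M)^2)=O(s^\kappa)$ queries.

Now let $G$ be $\epsilon$-far from $\Pi_\gamma$. Constants in $O(\cdot)$ below do not depend on $\delta$. We analyze the algorithm without its cutoffs and bound its expected cost, so that a large $C_0$ adds at most $0.01$ to the failure probability. By Lemma \ref{lem:defect}, we may assume there is a pointer graph $G'$, colored by $\chi$, within distance $\eta$ of $G$.

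\paragraph{Finding the ring.}
Since $G'$ is not good, it has a level $k$. Let $L_i$ denote its layers, and put $w_i=\mu(L_i)$. Deleting the edges between two consecutive layers destroys the ring and leaves a good graph. Therefore
\begin{equation}\label{eq:ring}
w_iw_{i+1}\ge\epsilon/2\qquad(0\le i\le\ell).
\end{equation}
This gives $\sum_i1/w_i=O(1/\epsilon)$, which bounds the expected length of step 2. It also gives $\ell\sqrt{\epsilon/2}\le\sum_{i=1}^\ell\sqrt{w_iw_{i+1}}\le1$, so $k^{14}\le1/\epsilon\le s$.

On $G'$, step 2 yields independent uniform $r_i\in L_i$. By \eqref{eq:ring}, its searches query each pair $O(1/(\epsilon N^2))$ times in expectation. So they run identically on $G$, except with probability $O(\delta)$. By \eqref{eq:ring}, the stopping test also passes at $\ell$, except with probability $O(\delta)$.

Consider an earlier multiple $i$ of $32$. The rectangles $L_0\times L_{i+1}$ and $L_i\times L_1$ contain no edge of $G'$. The product of their masses is at least $\epsilon^2/4$, so one of them has mass at least $\epsilon/2$. These rectangles are disjoint for different $i$. Hence the total probability of stopping early is $O(\delta)$.

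Let $\nu_i$ be the mass of the vertices whose adjacency to $r_i$ differs in $G$ and $G'$. For uniform references $\Ex\sum_iw_i\nu_i\le2\eta$. So, losing probability $0.01$, we may fix references with
\begin{equation}\label{eq:noise}
\sum_{i=1}^{\ell}w_i\nu_i=O(\eta).
\end{equation}

\paragraph{Ambiguous vertices.}
A row or column is \emph{ambiguous} if it is adjacent to the references for two values of the same digit of a name. Reading it gives (X1). Losing probability $0.01$ in step 3, we may assume that ambiguous vertices have mass $O(k/s)$.

For each such vertex and each digit with several values, retain one value. Prefer the value it has in $G'$, if that is among them. We analyze an idealized run in which the tests for light names and blocks use only the retained values. The real run agrees with it until one of these tests reads an ambiguous vertex, at which point the real run succeeds. From now on, carrying a light name or block has this idealized meaning.

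Let $p_B$ be the mass of the rows and columns whose retained digits give the block $B$. Then $\sum_Bp_B\le1$. Except with probability $ke^{-k}$, every light block has $p_B\le1/k$. There are at most $k^3$ heavy names. Let $a_x$ and $b_x$ be the masses of the rows and of the columns carrying $x$, and let $m_x$ be the mass of the $x$-edges. Then
\[
\sum_x(a_x+b_x)\le1+O(k^4/s)\le2.
\]
A pair with an unambiguous end is an $x$-edge for at most one $x$. The other $x$-edges have total mass $O(k^5/s^2)=O(\eta)$, even when counted with multiplicity.

\paragraph{The expected cost.}
In \textsc{Explore}$(x)$, both lists for $x$ reach length $i$ within $i/a_x+i/b_x$ draws in expectation. The index of the first edge is geometric with mean $a_xb_x/m_x$, and is independent of the arrival times. So the subroutine returns a uniform $x$-edge after at most $(a_x+b_x)/m_x$ expected draws. An anchor--partner pair calls it with probability at most $2m_x$, and thus causes at most $4$ expected draws. Each partner and each such draw costs $O(1)$ expected queries, since $kp_B\le1$ for light blocks. Hence step 4 has expected cost $O(s)$. The same holds for steps 3 and 5.

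The expected number of light blocks explored is at most $\sum_B\min\{1,2sp_B^2\}\le\sqrt{2s}$. So step 6 has expected cost $O(s+k^6(k\sqrt s+k^3))=O(s)$. Step 7 makes $O(s)$ draws and $O(Ms)=O(s^\kappa)$ queries.

\paragraph{What step 4 detects.}
Define a symmetric function $\psi(u,v)$ as follows. It is $1$ on stray edges. On an $x$-edge with an unambiguous end, it is the probability that \textsc{Explore}$(x)$ either returns an edge that fails the comparison in step 4, or records edges containing (X4). Elsewhere it is $0$. Step 6 turns any recorded (X4) into a detected conflict.

Put $\bar\psi(u)=\Ex_v\psi(u,v)$ and $\lambda=\Ex_u\min\{1,k^6\bar\psi(u)\}$. Each anchor leads to a conflict with probability at least $\lambda/2$. If $\lambda\ge10k^6/s$, the algorithm therefore succeeds with probability $0.99$. Assume otherwise. The vertices with $\bar\psi>k^{-6}$ have mass at most $\lambda$. Separating the pairs with both ends among them gives
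\begin{equation}\label{eq:psi}
\Ex_{u,v}\psi(u,v)\le\lambda^2+2\lambda/k^6=O(\eta).
\end{equation}
We now use this bound to repair $G'$.

\paragraph{Enforcing (C1).}
Delete all edges of $G'$ that violate (C1). Those that are absent from $G$, or stray in $G$, have mass $O(\eta)$ by \eqref{eq:psi}. For any other such edge $vh$, there is $i$ such that $vr_i$ and $hr_{i-1}$ are edges of $G$ but not of $G'$. By \eqref{eq:ring} and \eqref{eq:noise}, these edges have mass at most
\[
\sum_{i\ge2}\nu_{i-1}\nu_i\le\frac2\epsilon\Big(\sum_iw_i\nu_i\Big)^2=O(\eta).
\]

\paragraph{Making items visible.}
Suppose a row or column cluster is joined to a layer $L_i$ of color at most $28$, and more than $1/100$ of the cluster is non-adjacent to $r_i$ in $G$. Then disconnect it from $L_i$. By \eqref{eq:noise}, this costs $O(\eta)$ in total. Also delete every item more than $1/10$ of whose edges are absent from $G$, at cost at most $10\eta$. Here deleting an item means deleting the edges between its sides.

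Since $0.86^2-0.1>1/2$, at least half of the pairs of each surviving item named $x$ are $x$-edges. Likewise, at least half of the pairs of each surviving item with tag $y$ are edges of $G$ whose row carries $y$.

\paragraph{Enforcing (C2).}
Let $g_x$ be the mass of the $x$-edges absent from $G'$, so that $\sum_xg_x=O(\eta)$. For $m_x>0$, take independent uniform $x$-edges $uv$ and $u'v'$. Let $\rho_x$ be the probability that $u\not\sim v'$ or $u'\not\sim v$ in $G$. By \eqref{eq:psi}, $\sum_xm_x\rho_x=O(\eta)$.

If the two edges lie in different items of $G'$ and pass this comparison, then $uv'$ and $u'v$ are both $x$-edges absent from $G'$. This has probability at most $(g_x/m_x)^2$. So the two edges lie in a common item of $G'$ with probability at least $1-\rho_x-3g_x/m_x$. Let $I_x$ be an item of $G'$ with the most $x$-edges, or the empty set if $G'$ has no items. The mass $o_x$ of the $x$-edges outside $I_x$ is then at most $m_x\rho_x+3g_x$, so $\sum_xo_x=O(\eta)$.

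Delete all surviving items named $x$ other than $I_x$, at cost at most $2o_x$. The resulting pointer graph $G''$ satisfies (C1) and (C2), and is within $O(\eta)$ of $G$.

\paragraph{Disabling an item.}
Call $x$ \emph{active} if $I_x$ is a clean item named $x$ in $G''$. Let its sides have masses $\alpha_x$ and $\beta_x$, so that $\alpha_x\beta_x\le2m_x$. Let $\omega$ and $\omega'$ be the least masses of $L(29,t)$ and of $L(30,t)$ over $t\le k^6$. Both are at most $k^{-6}$.

We can \emph{disable} $x$ by deleting $I_x$, or by joining one of its sides to the corresponding layer of least mass. By (C1), that side had no neighbor of this color. So each option preserves (P1)--(P3), (C1) and (C2). The cheapest costs
\[
c_x=\min\{\alpha_x\beta_x,\ \omega\alpha_x,\ \omega'\beta_x\}.
\]
Let $\phi_x$ be the fraction of $x$-edges that lie outside $I_x$ or are not clean. We claim that
\begin{equation}\label{eq:phi}
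\sum_{x\text{ active}}c_x\phi_x=O(\eta).
\end{equation}
Edges outside $I_x$ contribute $c_xo_x/m_x\le2o_x$. Let $\alpha'_x$ be the mass of the rows of $I_x$ that are adjacent in $G$ to some $r(29,t)$ with $t\le k^6$. Edges of $I_x$ at these rows contribute at most $\omega\alpha_x\cdot\alpha'_x\beta_x/m_x\le2\omega\alpha'_x$. These rows are unmarked in $G'$, so $\omega\sum_x\alpha'_x\le\sum_iw_i\nu_i$. Columns are treated in the same way, and \eqref{eq:phi} follows.

\paragraph{Enforcing (C3) in light blocks.}
Imagine exploring a light block forever. Let $T_x$ be the time at which the first $x$-edge is found. Let $T^*$ be the first time at which the names whose first edge has been found and is clean form an illegal set, with $T^*=\infty$ if this never happens. If $T_x\ge T^*$, then \textsc{Explore}$(x)$ records (X4). So \eqref{eq:psi} gives $\sum_{x\text{ light}}m_x\Pr[T_x\ge T^*]=O(\eta)$.

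Disable each active $x$ for which $T_x\ge T^*$ or the first $x$-edge is not clean. The remaining active names form a legal set. Over all light blocks, the expected cost is at most
\[
\sum_x\big(2m_x\Pr[T_x\ge T^*]+c_x\phi_x\big)=O(\eta).
\]
Hence some choice enforces (C3) in all light blocks at cost $O(\eta)$.

\paragraph{Enforcing (C3) in heavy blocks.}
Disable each active heavy $x$ for which step 5 finds no clean edge. We show that the expected cost is $O(\eta)$. Names with $\phi_x>1/2$ are covered by \eqref{eq:phi}. For any other $x$, the clean $x$-edges in $I_x$ have mass $z\ge\alpha_x\beta_x/4$.

Let $Y$ count the pairs in $R_x\times C_x$ that are such edges, and put $\sigma=\min\{\alpha_x,\beta_x\}$. Then
\[
\Ex Y=\tau^2z,\qquad\mathrm{Var}\,Y\le\tau^2z+\tau^3z(\alpha_x+\beta_x).
\]
Chebyshev's inequality gives $\Pr[Y<\tau^2z/2]\le48/(\tau\sigma)$, a bound that is trivial when $\tau\sigma<1$. Since $c_x\le\sigma/k^6$, this event contributes at most $48/(sk^3)$ for each of the at most $k^3$ heavy names.

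Given lists with $Y\ge\tau^2z/2$, the queries miss all these pairs with probability at most
\[
e^{-k^3Y/|R_x|}\le\frac{2|R_x|}{k^3\tau^2z}.
\]
Since $\Ex|R_x|=\tau a_x$ and $c_x\le4z$, this contributes at most $8a_x/s$. Both contributions sum to $O(\eta)$.

\paragraph{Enforcing (C4).}
For each tag $y$, delete its items unless step 7 finds a row--column edge whose row carries $y$. Let $h_y$ be the vertex mass of these items in $G''$, so that $\sum_yh_y\le1$. Let $z_y$ be the mass of their pairs that are edges of $G$ with a row carrying $y$. The deletion costs at most $2z_y$.

The number of such edges queried has mean $Msz_y$ and variance at most $Msz_y+sM^2z_yh_y$. By Chebyshev's inequality, the expected cost is at most
\[
\sum_{y:\,z_y>0}2z_y\Big(\frac1{Msz_y}+\frac{h_y}{sz_y}\Big)\le\frac4s.
\]

\paragraph{Conclusion.}
If steps 5--7 find no conflict, then the sets of clean names and of tags that they find are legal. The repairs above then produce a good graph. Its distance from $G$ is at most $O(\eta)+\Xi$, where $\Xi$ is the cost of the last two repairs and $\Ex\,\Xi=O(\eta)$. For small $\delta$ this forces $\Xi\ge\epsilon/2$, which has probability $O(\delta)$. The failure probabilities sum to less than $1/3$ when $\delta$ is small and $k_0$ is large.\qed

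\section{Proof of Lemma \ref{lem:far}}\label{app:far}

At most $2^{m/4}2^{0.47m/2}$ words lie within distance $m/20$ of the code of length $m/2$. So with probability $0.99$, every chosen word is at distance greater than $m/20$ from its code, and every part has mass within a factor $2$ of its probability. Here $m=k$ in construction A and $m=M$ in construction B. Each set $J(z)$ then stays illegal after up to $m/20$ of its elements are removed.

Fix such a graph $G$, with coloring $\chi$. Suppose that a graph $G^*$ with a good coloring $\chi^*$ lies within distance $\theta/n$ of $G$.

Choose a random set $F$ consisting of one vertex $r_i$ from each $L_i$ with $1\le i\le\ell$, and $36$ vertices from each of $L_0,X_0,Y_0$. Let $r_0$ be a random one of those from $L_0$. Each pair lies in $F$ with probability $O(\ell^2/N^2)=O(n/N^2)$. So $G$ and $G^*$ agree on $F$, except with probability $O(\theta)$.

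Let $U_1$ be the set of vertices whose adjacency to some $r_i$ differs in the two graphs. Define $U_0\subseteq U_1$ in the same way, using only $i\le65$. Then $\Ex\mu(U_1)=O(\ell\theta/n)=O(\theta)$ and $\Ex\mu(U_0)=O(\theta/n)$. Fix $F$ on which the graphs agree, with $\mu(U_1)=O(\theta)$ and $\mu(U_0)=O(\theta/n)$.

\paragraph{The colorings agree on $F$.}
For each color $i$, the pigeonhole principle gives a pair $Z_i\subseteq F$ with $\chi$-color $i$ and a common $\chi^*$-color $\sigma(i)$. By (P1), $\sigma$ preserves types and is injective, so it is a permutation. Also by (P1), a vertex $v\in F$ with the same type in both colorings has $\chi^*(v)=\sigma(\chi(v))$.

Suppose $v$ has a clique color under $\chi$ and an independent color under $\chi^*$. Then it is adjacent to both vertices of $Z_j$ for all but at most one even $j$. But $v$ has at most one neighbor in $F$ of each even $\chi$-color. So no such $v$ exists.

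Suppose $v$ has an independent color under $\chi$, while $\chi^*(v)=\sigma(j)$ is a clique color. Then its neighbors in $F$ with clique $\chi$-colors are exactly the vertices of color $j$. But $v$ has a neighbor of some odd cycle color, and at most one neighbor of each such color. This is impossible too.

Thus $\chi^*=\sigma\circ\chi$ on $F$. Every arrow is realized by an edge in $F$, so $\sigma$ is an automorphism of the undirected graph of arrows. It fixes $\cS$, the only color of degree $1$, and hence fixes $1$. It fixes $\cR$ and $\cC$, which are the only colors of degree $16$ and have different types. It cannot reflect the cycle, since $2$ is joined to $\cC$ and $32$ is not. So $\sigma$ is the identity.

\paragraph{Most items survive.}
It follows that $G^*$ has level $k$, with $r_i$ in its $i$-th layer. By Lemma \ref{lem:frame}, vertices outside $U_0$ keep their colors. Vertices outside $U_1$ also keep their names, tags and marks.

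Consider a name or tag $x$ for which $X_x$ is joined to $Y_x$ in $G$. Call $x$ \emph{lost} if more than a quarter of $X_x\times Y_x$ is changed, or more than a quarter of $X_x$ lies in $U_1$, or more than a quarter of $Y_x$ lies in $U$. Here $U=U_1$ in construction A and $U=U_0$ in construction B. If $x$ is not lost, then $G^*$ has a clean item named $x$, or an item with tag $x$, respectively.

By the masses of the parts, $O(\theta n)$ names are lost in construction A, and $O(\theta M)$ tags in construction B. For small $\theta$, some block loses at most $k/20$ names in the first case, and at most $M/20$ tags are lost in the second. So $G^*$ violates (C3) or (C4), a contradiction. Since $\theta/n\ge\epsilon$, the lemma follows.\qed

\section{Proof of Theorem \ref{thm:dependent}}

Let $p=10\sqrt\epsilon$ and $r=2\lceil\epsilon^{-(\gamma-1)/2}\rceil$. The property consists of the graphs with at most $pN$ non-isolated vertices whose adjacency matrix has rank at most $r$ over $\mathbb F_2$. The rank test below follows Krauthgamer and Sasson \cite{KS}, and the non-adaptive lower bound is a graph version of one in \cite{BLWZ}.

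\paragraph{The testers.}
If $N=O(1/p)$, read the whole graph. Otherwise proceed as follows, where $C\ll C'$ are large constants.
\begin{enumerate}
\item Draw a list $P$ of $C/p$ vertices and query all its pairs. Let $T$ consist of the vertices of $P$ with a neighbor in $P$, and reject if $|T|>100C$. Let $A$ be the set of all vertices with a neighbor in $T$.
\item Draw a list $P'$ of $C'r/p$ vertices and query $T\times P'$. Reject if more than $1.001p|P'|$ of them lie in $A$.
\item Query all pairs in $P'\cap A$, and reject if the resulting matrix has rank greater than $r$.
\item Use these pairs to estimate the mass $e(A)$ of the edges inside $A$. Use $C'/\epsilon$ random pairs to estimate the mass $e(G)$ of all edges. Reject if the second estimate exceeds the first by more than $\epsilon/10$.
\end{enumerate}
This takes $O(p^{-2}+r/p+r^2)=O(\epsilon^{-1})$ queries. Querying all pairs of $P\cup P'$ makes it non-adaptive, with $O(r^2/p^2)=O(\epsilon^{-\gamma})$ queries.

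By Chebyshev's inequality, the following hold with probability $0.99$. Step 2 passes if $\mu(A)\le p$, and rejects if $\mu(A)>1.002p$. If $\mu(A)\le1.002p$, the estimate of $e(A)$, whose variance is $O(p^3/|P'|+p^2/|P'|^2)$, is correct to within $\epsilon/100$. The estimate of $e(G)$ is correct to within $\epsilon/100$ if $e(G)\le200\epsilon$, and exceeds $100\epsilon$ otherwise.

Suppose $G$ has the property. Then $\Ex|T|\le C$ and $\mu(A)\le p$. Put $\xi=10^{-5}$. Call a vertex \emph{high} if it has at least $\xi pN$ neighbors, and \emph{covered} if it has at least $\xi pN$ high neighbors. The edges with an end that is not high have mass at most $\xi p^2$, and so do the remaining edges with an uncovered end. Splitting $P$ into two halves shows that a covered vertex lies in $A$, except with probability $2e^{-\xi C/2}$. So $e(G)-e(A)\le3\xi p^2<\epsilon/100$ with probability $0.99$, and $G$ is accepted with probability at least $2/3$.

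Suppose $G$ is $\epsilon$-far. We may assume that $\mu(A)\le1.002p$ and $e(G)-e(A)\le\epsilon/4$, as otherwise step 2 or step 4 rejects. In any graph on $A$, isolating all but $\lfloor pN\rfloor$ vertices costs less than $\epsilon/4$ and does not increase the rank. So reducing the rank of the graph induced on $A$ to $r$ costs at least $\epsilon/2$. In particular $\mu(A)\ge p/10$, and with probability $0.99$ the list $P'$ contains $\Omega(C'r)$ vertices of $A$.

Take these vertices in pairs, and maintain a set $B$, initially empty, whose adjacency matrix $G_{BB}$ is non-singular. While $|B|\le r$, the matrix $G_{AB}G_{BB}^{-1}G_{BA}$ is symmetric with zero diagonal and has rank at most $r$. It therefore disagrees with $G$ on the next pair with probability at least $\epsilon/\mu(A)^2\ge1/101$. Such a pair can be added to $B$, since its Schur complement is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For large $C'$, the set $B$ grows beyond size $r$ with probability $0.99$, and step 3 rejects.

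\paragraph{The lower bounds.}
Independently make each vertex a row or a column, with probability $p/3$ each, and leave all other vertices isolated. In the \textsc{No} distribution, join rows to columns uniformly at random. There are only $2^{O(rN)}$ matrices of rank at most $r$, and $p^2/9>11\epsilon$. So this graph is $\epsilon$-far with probability $1-o(1)$ as $N\to\infty$. Each pair is an edge with probability $O(\epsilon)$, so distinguishing it from the empty graph takes $\Omega(\epsilon^{-1})$ adaptive queries.

In the \textsc{Yes} distribution, give each row and column an independent uniform vector in $\mathbb F_2^{r/2}$, and join a row to a column when their inner product is $1$. This graph has the property with probability $1-o(1)$.

Fix $cr^2/\epsilon$ pairs. With probability $0.99$, at most $c'r^2$ of them join a row to a column, where $c'=O(c)$. These pairs form a graph of degeneracy at most $\sqrt{2c'}\,r$. For small $c$, its vertices can therefore be ordered so that each has at most $r/4$ earlier neighbors. Expose the vectors in this order. The answers between a vertex and its earlier neighbors are uniform given the past, unless the vectors of those neighbors are linearly dependent. That has probability at most $2^{-r/4}$. The answers under the two distributions are thus within statistical distance $0.01+2c'r^22^{-r/4}$, which is below $0.1$ for all $r$ when $c$ is small. Hence $Q=\Omega(r^2/\epsilon)=\Omega(\epsilon^{-\gamma})$.\qed

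\end{document}
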